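\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{corol}[theor]{Corollary}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Cohomology of dimer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the integral cohomology ring of the dimer group of every planar bipartite graph. If either hypothesis on the graph is dropped, then the dimer complexes have all finite complexes as stable retracts. We also answer two questions of Turaev.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be a finite graph having a perfect matching. If a perfect matching contains every second edge of a cycle, then these edges may be traded for the other edges of the cycle. This move is called a gliding. Turaev~\cite{Tu} assembled the perfect matchings and the glidings into a nonpositively curved cubed complex $X(\Gamma)$, whose cubes record simultaneous glidings along disjoint cycles. Its fundamental group $D(\Gamma)$ is the \emph{dimer group} of~$\Gamma$. The matching groups of finite graphs are the dimer groups of their induced subgraphs. A similar construction for domino tilings, using only the glidings along unit squares, appeared earlier in~\cite{STCR}.

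Turaev proved that $D(\Gamma)$ embeds in a right-angled Artin group by a map called the typing homomorphism, and suggested this map as a source of cohomology classes. The dimer groups computed in~\cite{Tu} are all products of free groups. The aim of this paper is to find the cohomology of the dimer groups in the classical setting of the dimer model, and to show how complicated it is outside of that setting.

Our first main result, Theorem~\ref{ring}, concerns a bipartite graph drawn in the plane. Each cycle $s$ gives a class $\xi_s\in H^1(D(\Gamma);\ZZ)$. We prove that the cohomology ring is the exterior algebra on these classes modulo two kinds of relations. A product of classes vanishes if its cycles cannot be glided simultaneously, and the classes of the cycles surrounding any given face add up to zero. The ring has an explicit monomial basis, indexed by certain sets of cycles which we call loose packings. We deduce that $D(\Gamma)$ has a classifying space with one cell for each loose packing and that its homology has a basis represented by tori. In particular, the homology is torsion-free, the cohomological dimension is the largest rank of an abelian subgroup, and the suspension of $X(\Gamma)$ is homotopy equivalent to a wedge of spheres. This covers the domino and lozenge tilings of all bounded planar regions, with or without holes.

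Our second main result, Theorem~\ref{universal}, shows that both hypotheses are essential. Every finite complex has an iterated suspension which is a homotopy retract of the suspension of $X(\Gamma)$ for a planar trivalent graph~$\Gamma$, and also for a bipartite graph~$\Gamma$. Hence every finite abelian group is a direct summand in the homology of a dimer group. This happens already for domino tilings of regions in~$\RR^3$.

Both results answer the question in \cite[Remark 6.6.3]{Tu}, which asks for a dimer group other than certain products of free groups. The $2\times 6$ board is an example. We also answer, in the negative, the question of \cite[Section 9.7]{Tu} whether a dimer group is detected by the permutations of edges which it induces in the subdivisions of the graph. We do not determine which abstract groups are dimer groups.

The closest predecessors of our first result are the theorem of Guba and Sapir that diagram groups have free abelian homology \cite{GS} and the work of Farley and Sabalka on the cohomology rings of tree braid groups \cite{FS}. Our proof combines the height functions of \cite{Th}, \cite{Pr} with Morse theory in the style of~\cite{BB}. The key point is that the descending links can be split by a device known for independence complexes~\cite{En}. For the braid groups of graphs, torsion of every order was recently found by An~\cite{An}. Our second result relies on theorems of Skwarski and Csorba, see \cite{Ba}, \cite{Cs}, and on the stable splitting of real moment-angle complexes~\cite{BBCG}. These complexes are used in \cite{HR} to produce torsion in the homology of subgroups of right-angled Artin groups. The difficulty in our case is that a graph containing a prescribed family of cycles inevitably contains many other cycles, and all of them contribute to $X(\Gamma)$.

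Section~\ref{prelim} recalls the dimer complexes. We study cycles in plane bipartite graphs in Section~\ref{plane} and compute the cohomology in Section~\ref{cohom}. Section~\ref{univ} deals with the stable retracts, and Section~\ref{perm} with the permutations.

\section{Preliminaries on dimer complexes}\label{prelim}

All graphs are finite and have no loops. Multiple edges are allowed. Homology and cohomology have integer coefficients.

\subsection{Packings and cubes}
A \emph{cycle} in a graph $\Gamma$ is a subgraph homeomorphic to a circle. The edges of a cycle of even length split into two perfect matchings of that cycle, its \emph{halves}. Given a perfect matching $A$ of~$\Gamma$, an even cycle $s$ is \emph{$A$-alternating} if one of its halves lies in~$A$. Exchanging the halves then gives a perfect matching~$sA$. The symmetric difference $A\sd B$ of two perfect matchings is a union of disjoint $A$-alternating cycles. An edge is \emph{admissible} in $\Gamma$ if it belongs to a perfect matching of~$\Gamma$. All edges of an $A$-alternating cycle are admissible.

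For a set of cycles $S$, let $\Gamma-S$ be the graph obtained by deleting the vertices of these cycles and all incident edges. We call $S$ a \emph{packing} if its cycles are even and pairwise disjoint and $\Gamma-S$ has a perfect matching. By convention, the empty graph has one perfect matching.

Suppose from now on that $\Gamma$ has a perfect matching, and distinguish a half $s^+$ in each even cycle~$s$. A packing $S$ and a perfect matching $B$ of $\Gamma-S$ determine a cube $Q(S,B)\cong[0,1]^S$ of labelings of the edges. The point with coordinates $(t_s)_{s\in S}$ puts $t_s$ on $s^+$, puts $1-t_s$ on the other half of $s$, puts $1$ on $B$, and puts $0$ elsewhere. The \emph{dimer complex} $X=X(\Gamma)$ is the union of these cubes. Its vertices are the perfect matchings. It is connected and nonpositively curved \cite[Theorem 6.3, Lemma 6.5, Theorem 10.2]{Tu}. So $X$ is a classifying space for $D(\Gamma)=\pi_1(X)$, and this group is torsion-free. The link $\Lk(A)$ of a vertex $A$ is the simplicial complex formed by the sets of pairwise disjoint $A$-alternating cycles. Inserting an even number of new vertices in an edge of $\Gamma$ does not change~$X$.

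\subsection{The typing classes}\label{typing}
For an even cycle $s$, define a map $X\to\RR/\ZZ$ to be $t_s$ on the cubes $Q(S,B)$ with $s\in S$ and $0$ on all other cubes. This map is continuous and represents a class $\xi_s\in H^1(X)$. Taken together, these maps send $X$ to a torus with one coordinate for each even cycle. The image lies in the union of the coordinate subtori corresponding to the sets of disjoint cycles. This union is the Salvetti complex of a right-angled Artin group, and the induced map of fundamental groups is the typing homomorphism of~\cite{Tu}.

Fix an order on the even cycles. We use it to orient the cubes and to define the products $\xi_S=\prod_{s\in S}\xi_s$. The map to the torus is cellular and carries the interior of $Q(S,B)$ homeomorphically onto the open cell indexed by~$S$. Therefore $\xi_S$ is represented by the cellular cocycle equal to $1$ on all the cubes $Q(S,B)$ with the given $S$ and to $0$ on the remaining cubes. We denote this cocycle by $\xi_S$ as well. It is zero unless $S$ is a packing.

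\section{Cycles in plane bipartite graphs}\label{plane}

In this section and the next, $\Gamma$ is drawn in $\RR^2$ with polygonal edges, and its vertices are colored black and white so that each edge has ends of both colors. We do not require $\Gamma$ to be connected.

\subsection{Descending cycles}
A cycle $s$ bounds a closed disk $d(s)$, whose area we call the \emph{area of $s$}. A point is \emph{inside} $s$ if it lies in the interior of $d(s)$. We take for $s^+$ the half whose edges run from black to white when $s$ is traversed counterclockwise.

Given a perfect matching $A$, direct its edges from black to white and all other edges from white to black. The $A$-alternating cycles are then the directed cycles. A cycle $s$ is \emph{descending} at $A$ if $s^+\subset A$, that is, if $s$ is directed counterclockwise. Set
$$h(A)=\sum_{e\in A}\int_e x\,dy,$$
where each $e$ runs from black to white. By Green's formula, if $s$ is descending at $A$, then $h(A)-h(sA)$ is the area of~$s$.

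\begin{lemma}\label{lowest}
Exactly one perfect matching of $\Gamma$ has no descending cycles. It is the unique minimum point of~$h$.
\end{lemma}

\begin{proof}
A minimum point of $h$ has no descending cycles. If $A\neq B$ are perfect matchings, then any cycle in $A\sd B$ is descending at $A$ or at~$B$.
\end{proof}

We call this perfect matching the \emph{lowest} one.

\subsection{Spokes}
A \emph{spoke} of a cycle $s$ is an edge which has at least one end on $s$ and whose interior lies inside~$s$. Observe that a cycle which meets $s$ and has a point inside $s$ must contain a spoke of~$s$.

\begin{lemma}\label{ear}
Let $s$ be descending at $A$ and have an admissible spoke. Then there is an embedded path $p$ of odd length with distinct ends on $s$ and with interior inside $s$, such that $A$ restricts to a perfect matching of $s\cup p$. One of the two cycles in $s\cup p$ containing $p$ is descending at~$A$.
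\end{lemma}

\begin{proof}
Let $e$ be a spoke belonging to a perfect matching $B$. The vertices of $s$ are matched by $A$ along $s$, so $e\notin A$. Thus $e$ lies on a cycle $c$ in $A\sd B$. Since $c$ has a vertex on $s$, it contains the edge of $A$ at that vertex, and so has at least two vertices on~$s$. The vertices lying on $s$ cut $c$ into arcs. Let $p$ be the arc containing~$e$. Its interior is inside~$s$. Its edges lie alternately outside and in $A$, the first and the last being outside of~$A$. This proves the first claim.

The path $p$ is directed, and one of the two arcs of $s$ between its ends completes it to a directed cycle $s'\subset d(s)$. The points just to the right of that arc are outside $d(s)$, hence outside $d(s')$. So $s'$ is directed counterclockwise.
\end{proof}

\begin{lemma}\label{clique}
Let $f$ have the least area among the cycles descending at~$A$. Then

(i) $f$ has no admissible spokes;

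(ii) $d(f)\subset d(c)$ for every descending cycle $c$ meeting $f$;

(iii) any two descending cycles meeting $f$ meet each other.
\end{lemma}

\begin{proof}
Claim (i) follows from Lemma~\ref{ear}. A cycle $c$ as in (ii) consists of admissible edges, so by (i) it has no points inside~$f$. At a common vertex, $c$ and $f$ share an edge of $A$, and the points just to the left of this edge are inside both cycles. The interior of $d(f)$ is connected and misses $c$. Therefore it lies inside $c$, which gives~(ii).

Suppose that two disjoint descending cycles $c,c'$ meet $f$. By (ii), their disks intersect. Hence one of these disks, say $d(c)$, lies in the interior of the other one. Since $f\subset d(c)$, the cycle $c'$ misses $f$, a contradiction.
\end{proof}

\subsection{Loose packings}
A cycle $s$ of a packing $S$ is \emph{loose in $S$} if some spoke of $s$ belongs to a perfect matching of $\Gamma-(S\setminus\{s\})$. A packing is \emph{loose} if all its cycles are loose in it. The empty packing is loose.

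For a packing $S$, let $A_S$ be the union of the halves $s^+$ with $s\in S$ and the lowest perfect matching of $\Gamma-S$. Thus $A_S=A$ if and only if all cycles of $S$ are descending at $A$ and every cycle descending at $A$ meets a cycle of~$S$. Let $\LL(\Gamma,A)$ be the set of loose packings $S$ with $A_S=A$. If $A$ is lowest, then $\LL(\Gamma,A)=\{\emptyset\}$. The other cases are governed by the following recursion. For an $A$-alternating cycle $c$, we write $A-c$ for the restriction of $A$ to $\Gamma-c=\Gamma-\{c\}$.

\begin{lemma}\label{recursion}
Let $f$ be as in Lemma~\ref{clique}, and let $N$ be the set of descending cycles which meet $f$ and are distinct from~$f$. The formula $(c,S')\mapsto S'\cup\{c\}$ defines a bijection
$$\coprod_{c\in N}\LL(\Gamma-c,A-c)\longrightarrow\LL(\Gamma,A).$$
\end{lemma}

\begin{proof}
Let $S\in\LL(\Gamma,A)$. A cycle loose in $S$ has a spoke admissible in $\Gamma$, so $f\notin S$. As $f$ meets a cycle of $S$, the set $S$ contains a cycle $c\in N$. By Lemma~\ref{clique}(iii), this $c$ is unique. The definitions show that $S\setminus\{c\}\in\LL(\Gamma-c,A-c)$.

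Conversely, take $c\in N$ and $S'\in\LL(\Gamma-c,A-c)$. Then $S=S'\cup\{c\}$ is a packing, $A_S=A$, and all cycles of $S'$ are loose in~$S$. It remains to check that $c$ is loose in~$S$. The cycle $f\neq c$ lies in $d(c)$ and meets $c$, so it contains a spoke of~$c$. By Lemma~\ref{clique}(iii), the cycles of $S'$ miss~$f$. Hence $f$ is an alternating cycle for the restriction of $A$ to $\Gamma-S'$, and the spoke is admissible in $\Gamma-S'$.
\end{proof}

\section{The cohomology ring}\label{cohom}

\subsection{The local complex}
For a perfect matching $A$, let $C(\Gamma,A)$ be the augmented cochain complex of the simplicial complex formed by the sets of disjoint cycles descending at~$A$. It has a generator $e_S$ for each such set $S$, including the empty one, and we place $e_S$ in degree $\card(S)$. The coboundary of $e_S$ is a signed sum of the generators $e_{S\cup\{c\}}$ with $c\notin S$. If $S\in\LL(\Gamma,A)$, then no cycle can be added to $S$, so $e_S$ is a cocycle.

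\begin{lemma}\label{local}
The cohomology of $C(\Gamma,A)$ is a free abelian group with basis represented by $\{e_S\}_{S\in\LL(\Gamma,A)}$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. If $A$ is lowest, then $C(\Gamma,A)=\ZZ e_\emptyset$. Otherwise, take $f$ and $N$ as in Lemma~\ref{recursion}. For $c\in N$, the generators $e_S$ with $c\in S$ span a subcomplex $C_c$. Up to signs and a shift of degree, it is $C(\Gamma-c,A-c)$. By Lemma~\ref{clique}(iii), the sum of these subcomplexes is direct. The quotient by this sum is spanned by the $e_S$ with $S\cap N=\emptyset$. In such a set $S$, every cycle other than $f$ is disjoint from~$f$. So the quotient is the augmented cochain complex of a cone with apex $f$, and is acyclic. Thus the inclusion $\bigoplus_{c\in N}C_c\to C(\Gamma,A)$ is an isomorphism in cohomology. Now apply the induction hypothesis and Lemma~\ref{recursion}.
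\end{proof}

\subsection{A basis}\label{filtration}
List the perfect matchings as $A_1,\ldots,A_n$ in order of nondecreasing~$h$. The \emph{top} of a cube $Q(S,B)$ is its vertex $B\cup\bigcup_{s\in S}s^+$. The value of $h$ at any other vertex of the cube is strictly smaller. So the cubes whose tops are among $A_1,\ldots,A_j$ form a subcomplex $X_j$ of $X=X(\Gamma)$. Put $X_0=\emptyset$. The cubes with top $A_j$ correspond to the sets of disjoint cycles descending at $A_j$. This identifies the cellular cochain complex of $(X_j,X_{j-1})$ with $C(\Gamma,A_j)$.

\begin{lemma}\label{basis}
The group $H^*(X)$ is free abelian, and the classes $\xi_S$ of the loose packings form its basis.
\end{lemma}

\begin{proof}
Let $S\in\LL(\Gamma,A_j)$. By Lemma~\ref{lowest} applied to $\Gamma-S$, one of the cubes $Q(S,B)$ has top $A_j$, and the tops of all the others have larger~$h$. Hence the cocycle $\xi_S$ vanishes on $X_{j-1}$ and restricts to $e_S$ on~$X_j$.

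We show by induction that the restrictions of the classes $\xi_S$, with $S$ loose and $A_S\in\{A_1,\ldots,A_j\}$, form a basis of $H^*(X_j)$. This is trivial for $j=0$. If it holds for $j-1$, then every cohomology class of $X_{j-1}$ extends to~$X$. The cohomology sequence of the pair therefore reduces to a short exact sequence
$$0\to H^*(X_j,X_{j-1})\to H^*(X_j)\to H^*(X_{j-1})\to0.$$
Lemma~\ref{local} and the previous paragraph complete the induction step.
\end{proof}

\subsection{A presentation}

\begin{theor}\label{ring}
Let $\Gamma$ be a plane bipartite graph having a perfect matching. The ring $H^*(D(\Gamma))$ is the quotient of the exterior algebra over $\ZZ$ on the degree one generators $\xi_s$, one for each cycle $s$ of $\Gamma$, by the following relations:

(i) $\xi_S=0$ for every set of cycles $S$ which is not a packing;

(ii) $\sum_{s:\,z\in d(s)}\xi_s=0$ for every point $z\in\RR^2\setminus\Gamma$.

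\noindent The monomials $\xi_S$ of the loose packings form a $\ZZ$-basis of this ring.
\end{theor}

Of course, relation (ii) depends only on the face of $\Gamma$ containing~$z$. These linear relations are equivalent to the degree one relations noticed in the appendix of~\cite{Tu}.

\begin{proof}
Relations (i) hold by Section~\ref{typing}. To verify (ii), view each perfect matching as a 1-chain in the plane, with edges directed from black to white. Then $A-A_1$ is a 1-cycle. Let $w(A)$ be its winding number around~$z$. If $s$ is descending at $A$, then $w(A)-w(sA)$ is $1$ when $z\in d(s)$ and $0$ otherwise. So the cocycle in (ii) is the coboundary of the 0-cochain~$w$.

Let $R$ be the ring with the stated presentation. We have obtained a ring homomorphism $R\to H^*(X)$. In view of Lemma~\ref{basis}, it suffices to prove that the monomials of the loose packings span~$R$.

Consider a packing $S$ and a cycle $s\in S$ which is not loose in~$S$. Put $S'=S\setminus\{s\}$. Choose a point $z\notin\Gamma$ inside $s$ which is joined to $s$ by a segment meeting $\Gamma$ only at its end. Multiplying (ii) by $\xi_{S'}$ and using (i), we get
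\begin{equation}\label{straighten}
\sum_c \xi_c\,\xi_{S'}=0,
\end{equation}
where $c$ runs over the cycles such that $z\in d(c)$, $c\notin S'$, and $S'\cup\{c\}$ is a packing. One of these cycles is~$s$.

We claim that $d(s)\subset d(c)$ for each $c$ in the sum. The edges of $c$ are admissible in $\Gamma-S'$, so none of them is a spoke of~$s$. Consequently, $c$ either lies entirely inside $s$ or has no points inside~$s$. In the first case the segment from $z$ to $s$ misses $c$ and ends outside $d(c)$, contrary to $z\in d(c)$. In the second case the interior of $d(s)$ misses $c$ and contains $z$, so it lies inside~$c$. This proves the claim.

Thus \eqref{straighten} expresses $\xi_S$ as an integral combination of the monomials of packings of greater total area. There are finitely many packings, so repeating this step we express $\xi_S$ through the loose ones.
\end{proof}

\subsection{Tori and cells}

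\begin{theor}\label{tori}
Let $\Gamma$ be as in Theorem~\ref{ring}. To every loose packing $S$ one can assign a subcomplex $T_S\subset X(\Gamma)$ homeomorphic to a torus of dimension $\card(S)$, so that the classes $[T_S]$ form a basis of $H_*(D(\Gamma))$. The inclusion homomorphisms $\pi_1(T_S)\to D(\Gamma)$ are injective.
\end{theor}

\begin{proof}
For $s\in S$, apply Lemma~\ref{ear} to the graph $\Gamma-(S\setminus\{s\})$ and the restriction of~$A_S$. We obtain a path $p_s$ and a subgraph $\Theta_s=s\cup p_s\subset d(s)$. For distinct $s,t\in S$, the graphs $\Theta_s$ and $\Theta_t$ are disjoint. This is clear if $d(s)\cap d(t)=\emptyset$. If $t$ lies inside $s$, then $\Theta_s$ is connected and misses $t$, so it misses~$d(t)$.

The graph $\Theta_s$ consists of three paths of odd length with common ends. It has three perfect matchings and three cycles, and $X(\Theta_s)$ is a circle having one edge for each of these cycles. Keeping $A_S$ fixed off the graphs $\Theta_s$, we obtain a subcomplex $T_S=\prod_{s\in S}X(\Theta_s)$ of~$X$.

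For a packing $S'$, the value of $\xi_{S'}$ on $[T_S]$ is $\pm1$ if $S'$ consists of one cycle from each $\Theta_s$, and is $0$ otherwise. In the former case, either $S'=S$ or the total area of $S'$ is smaller than that of~$S$. So the matrix of these values, indexed by the loose packings in order of total area, is triangular with $\pm1$ on the diagonal. By Lemma~\ref{basis} and the universal coefficient theorem, $H_*(X)$ is free and dual to $H^*(X)$. Hence the classes $[T_S]$ form a basis.

Let $k=\card(S)$. If $\pi_1(T_S)\to D(\Gamma)$ had a non-trivial kernel, its image would be free abelian of rank less than $k$. Since $X$ is aspherical, this would give $[T_S]=0$.
\end{proof}

\begin{corol}\label{consequences}
Let $\Gamma$ be as in Theorem~\ref{ring}.

(i) The group $D(\Gamma)$ has a classifying CW-complex whose $k$-cells correspond bijectively to the loose packings of $k$ cycles, for all $k\geq 0$.

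(ii) The cohomological dimension of $D(\Gamma)$ equals the largest size of a loose packing and the largest rank of a free abelian subgroup. If $D(\Gamma)$ does not contain $\ZZ^2$, then it is free.

(iii) The suspension $\Sigma X(\Gamma)$ is homotopy equivalent to a wedge of spheres.

(iv) The typing homomorphism is surjective in cohomology and split injective in homology.
\end{corol}

\begin{proof}
For (i), we use two facts of discrete Morse theory \cite[Theorems 11.10 and 11.13]{Ko}. Acyclic pairings on the fibers of an order-preserving map of posets combine into an acyclic pairing. A regular CW-complex with an acyclic pairing of its cells is homotopy equivalent to a CW-complex having one $k$-cell for each unpaired $k$-cell. We pair the cubes with a given top $A$ by following the proof of Lemma~\ref{local}. A set $S$ containing neither $f$ nor a cycle of $N$ is paired with $S\cup\{f\}$. The sets containing a given $c\in N$ are paired by induction. The first fact shows that this pairing is acyclic, and then that the union of these pairings over the filtration of Section~\ref{filtration} is acyclic. By Lemma~\ref{recursion}, the unpaired cubes correspond to the loose packings.

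Claim (ii) follows from (i) and Theorem~\ref{tori}. The suspension of a torus is homotopy equivalent to a wedge of spheres. So the reduced homology of the simply connected space $\Sigma X$ has a basis of spherical classes, and Whitehead's theorem gives~(iii). Finally, the generators $\xi_s$ are pulled back from the Salvetti complex. This gives the first part of (iv), and the second part follows by duality.
\end{proof}

\subsection{Examples}
A finite union of unit squares of the square lattice determines a plane bipartite graph, whose vertices are the squares and whose edges join the squares with a common side. Its perfect matchings are the domino tilings.

1. The $2\times m$ board gives a ladder with $m$ rungs. A cycle is determined by its two rungs, and every set of disjoint cycles is a packing. A packing is loose when each of its cycles has a rung inside. Hence the $k$-th Betti number of the dimer group is $\binom{m-k}{2k}$ for $3k\leq m$ and is zero otherwise. For $m=6$, the Poincar\'e polynomial is $1+10t+t^2$. It is not a product of factors $1+rt$ with $r\in\ZZ$, so this dimer group is not a product of free groups.

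2. In the graph of a region, a cycle with a spoke has at least six vertices. If the region can be cut into $k$ rectangles of size $2\times3$, then the hexagonal cycles of these rectangles form a loose packing. So its dimer group has cohomological dimension~$k$.

3. The edge graph of the 3-cube has 24 cycles which form one-element packings: 6 of length four, 12 of length six, and 6 of length eight. All but the five bounded faces are loose, and there are no loose pairs. The dimer group is free of rank~19. As a check, $X$ has 9 vertices, 30 edges, and 3 squares, so $\chi(X)=-18$.

\section{Stable retracts of dimer complexes}\label{univ}

We now drop the assumptions of Section~\ref{plane}. A space $Y$ is a \emph{homotopy retract} of a space $Y'$ if the identity of $Y$ factors through $Y'$ up to homotopy.

\subsection{Couplers}\label{couplers}
Consider a graph $P$ with four distinct vertices $u_1,u_2,v_1,v_2$, called the \emph{ports}, and four matchings $m_{ij}$, where $i,j\in\{0,1\}$. Assume that the vertices left uncovered by $m_{ij}$ are precisely $u_1,u_2$ if $i=1$, together with $v_1,v_2$ if $j=1$. In particular, $m_{00}$ is perfect. A \emph{passage} is an embedded path between two ports whose edges lie alternately in and outside of $m_{00}$, the first and the last being in~$m_{00}$. We call $P$ a \emph{coupler} if

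(a) for each $j$, the set $m_{0j}\sd m_{1j}$ is a path from $u_1$ to $u_2$, and for each $i$, the set $m_{i0}\sd m_{i1}$ is a path from $v_1$ to $v_2$;

(b) there are no $m_{00}$-alternating cycles;

(c) $m_{00}\sd m_{10}$ is the only passage from $u_1$ to $u_2$, and it meets every passage.

\noindent We need two examples.

1. The \emph{planar coupler} is inspired by Fisher's triangles~\cite{Fi}. It consists of two disjoint triangles $u_1v_1x_1$, $u_2v_2x_2$ and the edge $x_1x_2$, with
\begin{align*}
m_{00}&=\{u_1v_1,\,u_2v_2,\,x_1x_2\}, & m_{10}&=\{v_1x_1,\,v_2x_2\},\\
m_{01}&=\{u_1x_1,\,u_2x_2\}, & m_{11}&=\{x_1x_2\}.
\end{align*}
The paths in (a) are $u_1v_1x_1x_2v_2u_2$, $u_1x_1x_2u_2$, and the same with $u,v$ exchanged. There are no even cycles. The first of these paths is the only passage from $u_1$ to $u_2$, and it contains all the vertices.

2. The \emph{bipartite coupler} has black vertices $a_1,\ldots,a_5$ and white vertices $b_1,\ldots,b_5$. Its edges are the five edges $a_ib_i$, which form $m_{00}$, and
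$$b_1a_3,\quad b_2a_3,\quad b_3a_4,\quad b_3a_5,\quad b_1a_5.$$
The ports are $u_1=a_1$, $u_2=b_4$, $v_1=a_2$, $v_2=b_5$. Set
\begin{gather*}
m_{10}=\{b_1a_3,\,b_3a_4,\,a_2b_2,\,a_5b_5\},\qquad
m_{01}=\{b_2a_3,\,b_3a_5,\,a_1b_1,\,a_4b_4\},\\
m_{11}=\{b_1a_5,\,b_2a_3,\,b_3a_4\}.
\end{gather*}
The paths in (a) are
$$a_1b_1a_3b_3a_4b_4,\quad a_1b_1a_5b_3a_4b_4,\quad a_2b_2a_3b_3a_5b_5,\quad a_2b_2a_3b_1a_5b_5.$$
Every edge $b_ia_j\notin m_{00}$ has $i<j$, and this gives (b). The passages run through the edges $a_ib_i$ with the sequences of indices $134$, $135$, $15$, $234$, $235$. Each sequence contains $1$ or $3$, and this gives~(c).

\subsection{Assembling the couplers}\label{assembly}
Let $\Lambda$ be a non-empty bipartite graph without multiple edges or isolated vertices. Denote its two parts by $U,V$, put $W=U\cup V$, and assume that all vertices in $V$ have valency two. Let $K=I(\Lambda)$ be the \emph{independence complex} of $\Lambda$. Its simplices are the sets of pairwise non-adjacent vertices.

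Fix a coupler, and take a copy $P_e$ of it for each edge $e=uv$ of $\Lambda$, where $u\in U$ and $v\in V$. We say that the ports $u_1,u_2$ of $P_e$ \emph{belong to $u$} and the ports $v_1,v_2$ \emph{belong to~$v$}. For each $w\in W$, order cyclically the edges $e_1,\ldots,e_k$ at $w$. For every $i$ modulo $k$, join a port of $P_{e_i}$ belonging to $w$ with a port of $P_{e_{i+1}}$ belonging to $w$, so that each port of $w$ is used once. The $k$ new edges are the \emph{connectors of~$w$}. Denote the resulting graph by~$\Gamma$.

With the bipartite coupler, we always join the white port of $P_{e_i}$ to the black port of $P_{e_{i+1}}$. Then $\Gamma$ is bipartite and has valencies at most three. With the planar coupler, $\Gamma$ is trivalent, and it can be made planar whenever $\Lambda$ is planar. Indeed, draw $P_e$ in a narrow band around $e$, with the edges $u_1v_1$, $u_2v_2$ along the two sides of the band and with each port near the vertex to which it belongs. Then draw the connectors in the corners between consecutive bands.

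For $x\in\{0,1\}^W$, let $A_x$ consist of the connectors of all $w$ with $x_w=1$ and the matchings $m_{x_ux_v}$ in the couplers $P_{uv}$. These are distinct perfect matchings of~$\Gamma$. By (a), changing the coordinate $x_w$ amounts to a gliding along one cycle. This cycle consists of the connectors of $w$ and one path in each coupler at~$w$, and it depends only on the coordinates of $x$ at the neighbors of~$w$. The cycles for non-adjacent vertices pass through different couplers and are disjoint.

Let $Z\subset[0,1]^W$ be the union of the vertices of the cube and all faces whose free coordinates form a simplex of~$K$. This is the real moment-angle complex of~$K$. By the previous paragraph, $x\mapsto A_x$ extends to a cubical map $\iota:Z\to X(\Gamma)$.

Put $A=A_{(0,\ldots,0)}$, and let $c_w$ be the $A$-alternating cycle which changes~$x_w$. By (c), the cycles $c_u,c_v$ meet when $u,v$ are adjacent. So $w\mapsto c_w$ identifies $K$ with a full subcomplex of $\Lk(A)$. The next lemma takes care of all the other alternating cycles.

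\begin{lemma}\label{retraction}
There is a simplicial retraction $r:\Lk(A)\to K$.
\end{lemma}

\begin{proof}
Let $c$ be an $A$-alternating cycle. By (b), it contains a connector. The connectors do not belong to $A$, so deleting them cuts $c$ into passages. If $c$ contains a connector of some $v\in V$, choose one such $v$ and put $r(c)=v$. Otherwise, each passage of $c$ joins the ports $u_1,u_2$ of a coupler and, by (c), equals $m_{00}\sd m_{10}$. Following $c$ from coupler to coupler, we see that $c=c_u$ for some $u\in U$. In this case put $r(c)=u$. Clearly, $r(c_w)=w$ for all $w\in W$.

We must show that $c$ meets $c'$ whenever $u=r(c)\in U$ is adjacent to $v=r(c')\in V$. Here $c=c_u$, and $c'$ contains a connector of~$v$. As $v$ has valency two, this connector has an end in $P_{uv}$. Therefore $c'$ contains a passage of $P_{uv}$. By (c), this passage meets~$c_u$.
\end{proof}

\begin{lemma}\label{split}
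The double suspension $\Sigma^2K$ is a homotopy retract of $\Sigma X(\Gamma)$.
\end{lemma}

\begin{proof}
Removing from $X=X(\Gamma)$ all closed cubes which do not contain $A$ leaves an open cone on $\Lk(A)$. So, collapsing these cubes to a point gives a map $X\to\Sigma\Lk(A)$. Likewise, collapsing all points of $Z$ having a coordinate equal to $1$ gives a map $q:Z\to\Sigma K$. Since $r$ is a retraction, $q$ is the composition
$$Z\xrightarrow{\ \iota\ }X\longrightarrow\Sigma\Lk(A)\xrightarrow{\ \Sigma r\ }\Sigma K.$$
It remains to show that $\Sigma q$ has a right homotopy inverse. This is a part of the splitting of \cite{BBCG}, and we include the short argument.

Number the elements of $W$ by $1,\ldots,n$. Let $Z_0=Z$, and let $Z_j$ be obtained from $Z$ by collapsing to one point the set of all $x$ with $x_i=1$ for some $i\leq j$. Then $Z_n=\Sigma K$ and $Z_j=Z_{j-1}/Y_j$, where $Y_j$ is the image of $\{x\in Z\mid x_j=1\}$ in $Z_{j-1}$. Replacing the $j$-th coordinate by $1$ retracts $Z_{j-1}$ onto~$Y_j$. All these spaces are connected, because $Z$ contains all edges of the cube. The sum of the suspended retraction and the suspended projection is a map
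$$\Sigma Z_{j-1}\to\Sigma Y_j\vee\Sigma Z_j$$
of simply connected CW-complexes inducing an isomorphism in homology. It is therefore a homotopy equivalence. So each projection $\Sigma Z_{j-1}\to\Sigma Z_j$ has a right homotopy inverse, and so does their composition~$\Sigma q$.
\end{proof}

\subsection{Universality}
We use two known results on the independence complexes of graphs without multiple edges. By a theorem of Skwarski \cite[Theorem 7.3]{Ba}, every finite simplicial complex has an iterated suspension which is homotopy equivalent to the independence complex of a planar graph. By a theorem of Csorba \cite[Theorem 11]{Cs}, subdividing an edge of a graph into four edges changes the homotopy type of the independence complex by one suspension.

\begin{theor}\label{universal}
For every non-empty finite simplicial complex $L$, there are an integer $k\geq1$, a planar trivalent graph $\Gamma_1$, and a bipartite graph $\Gamma_2$ with valencies at most three, such that $\Sigma^kL$ is a homotopy retract of both $\Sigma X(\Gamma_1)$ and $\Sigma X(\Gamma_2)$.
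\end{theor}

\begin{proof}
Take a planar graph $\Lambda_0$ with $I(\Lambda_0)$ homotopy equivalent to an iterated suspension of~$L$. If $\Lambda_0$ has an isolated vertex, then $I(\Lambda_0)$ is a cone and the claim is trivial. Otherwise, subdivide every edge of $\Lambda_0$ into four edges. The resulting planar graph $\Lambda$ satisfies the assumptions of Section~\ref{assembly}, with $U$ consisting of the old vertices and the midpoints of the old edges. The complex $I(\Lambda)$ is again homotopy equivalent to an iterated suspension of~$L$. Apply Lemma~\ref{split} to $\Lambda$ and each of the two couplers.
\end{proof}

\begin{corol}\label{torsion}
Every finitely generated abelian group is a direct summand of a homology group of $D(\Gamma)$ for a suitable graph~$\Gamma$. One can take $\Gamma$ to be planar and trivalent. One can also take it to be the adjacency graph of a finite set of unit cubes of the cubic lattice in~$\RR^3$.
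\end{corol}

\begin{proof}
In Theorem~\ref{universal}, the group $H_1(L)$ is a direct summand of $H_k(D(\Gamma_i))$ for $i=1,2$, and $H_1(L)$ may be any finitely generated abelian group. For the last claim, place the vertices of $\Gamma_2$ far apart in $\ZZ^3$, with even coordinate sum for the black vertices and odd coordinate sum for the white ones. Route the edges as lattice paths without chords which leave each vertex in different directions and otherwise stay away from each other. We obtain an induced subgraph of the lattice. It is a subdivision of $\Gamma_2$ in which every edge has become a path of odd length, so it has the same dimer complex.
\end{proof}

\subsection{Remark}
Right-angled Artin groups have torsion-free homology, and so do diagram groups \cite[Theorem 9.9]{GS}. The dimer groups with torsion in homology given by Corollary~\ref{torsion} therefore belong to neither class. Their typing homomorphisms are injective, but are not injective in homology.

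\section{Dimer groups and permutations}\label{perm}

\subsection{The permutation homomorphisms}
We recall a construction from \cite[Section~9]{Tu}. A \emph{v-orientation} of $\Gamma$ distinguishes, on each even cycle, one of the two sets formed by every second vertex. In a gliding along this cycle, each edge of the matching lying on the cycle pivots about its distinguished end onto the next edge of the cycle. In this way, $D(\Gamma)=\pi_1(X,A)$ acts by permutations on the edges of~$A$.

Let $E$ be the set of edges of $\Gamma$. For a map $n:E\to\{0,1,2,\ldots\}$, let $\Gamma^n$ be obtained by inserting $2n(e)$ vertices in each edge~$e$. The v-orientation extends to $\Gamma^n$, and $X(\Gamma^n)=X(\Gamma)$. So $D(\Gamma)$ also permutes the edges of the perfect matching $A^n$ of $\Gamma^n$ corresponding to~$A$. Let $J\subset D(\Gamma)$ be the intersection of the kernels of these actions over all $n$ and all v-orientations. Turaev asked whether $J$ is always trivial.

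\subsection{The common kernel}

\begin{theor}
For any graph $\Gamma$ having a perfect matching, every element of the commutator subgroup of $D(\Gamma)$ has a positive power in~$J$. In particular, $J\neq\{1\}$ whenever $D(\Gamma)$ is non-abelian.
\end{theor}

\begin{proof}
Represent an element $\alpha$ of the commutator subgroup by a sequence of $m$ glidings. Since $\xi_s(\alpha)=0$, each even cycle $s$ is glided equally often away from $s^+$ and towards~$s^+$. Fix $n$ and a v-orientation. In $\Gamma^n$, a gliding of the first kind shifts all matched edges on $s$ by one step in a certain direction around $s$, and a gliding of the second kind shifts them by one step in the opposite direction.

Consider an edge of $A^n$ lying on $e\in E$ and separated from each end of $e$ by at least $m$ edges of~$\Gamma^n$. It stays on $e$ during the whole sequence. So it is moved precisely by the glidings along the cycles containing $e$, and its displacements cancel. Thus $\alpha$ moves at most $M=2m\card(E)$ edges of~$A^n$. The number $M$ depends neither on $n$ nor on the v-orientation. Hence $\alpha^{M!}\in J$. If $\alpha\neq1$, then $\alpha^{M!}\neq1$ because $D(\Gamma)$ is torsion-free.
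\end{proof}

For example, $J\neq\{1\}$ for the graph formed by two vertices and four edges between them, whose dimer group is free of rank three.

\begin{thebibliography}{STCR}

\bibitem[An]{An} B. H. An, \emph{Torsion of every finite order in the homology of graph braid groups}, arXiv:2610.04305.

\bibitem[BBCG]{BBCG} A. Bahri, M. Bendersky, F. R. Cohen, S. Gitler, \emph{The polyhedral product functor: a method of decomposition for moment-angle complexes, arrangements and related spaces}, Adv. Math. 225 (2010), 1634--1668.

\bibitem[Ba]{Ba} J. A. Barmak, \emph{Star clusters in independence complexes of graphs}, Adv. Math. 241 (2013), 33--57; numbering as in arXiv:1007.0418.

\bibitem[BB]{BB} M. Bestvina, N. Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. 129 (1997), 445--470.

\bibitem[Cs]{Cs} P. Csorba, \emph{Subdivision yields Alexander duality on independence complexes}, Electron. J. Combin. 16 (2009), no. 2, R11.

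\bibitem[En]{En} A. Engstr\"om, \emph{Independence complexes of claw-free graphs}, European J. Combin. 29 (2008), 234--241.

\bibitem[FS]{FS} D. Farley, L. Sabalka, \emph{On the cohomology rings of tree braid groups}, J. Pure Appl. Algebra 212 (2008), 53--71.

\bibitem[Fi]{Fi} M. E. Fisher, \emph{On the dimer solution of planar Ising models}, J. Math. Phys. 7 (1966), 1776--1781.

\bibitem[GS]{GS} V. S. Guba, M. V. Sapir, \emph{Diagram groups and directed 2-complexes: homotopy and homology}, J. Pure Appl. Algebra 205 (2006), 1--47.

\bibitem[HR]{HR} S. Howladar, L. Ruffoni, \emph{Moore spaces, polyhedral products, and positive scalar curvature}, arXiv:2611.29073.

\bibitem[Ko]{Ko} D. Kozlov, \emph{Combinatorial algebraic topology}, Springer, Berlin, 2008.

\bibitem[Pr]{Pr} J. Propp, \emph{Lattice structure for orientations of graphs}, arXiv:math/0209005.

\bibitem[STCR]{STCR} N. C. Saldanha, C. Tomei, M. A. Casarin, D. Romualdo, \emph{Spaces of domino tilings}, Discrete Comput. Geom. 14 (1995), 207--233.

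\bibitem[Th]{Th} W. P. Thurston, \emph{Conway's tiling groups}, Amer. Math. Monthly 97 (1990), 757--773.

\bibitem[Tu]{Tu} V. Turaev, \emph{Matching groups and gliding systems}, arXiv:1401.3282.

\end{thebibliography}

\end{document}
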